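\documentclass{appolb}
\usepackage{amsmath,amssymb}
\begin{document}

\title{CONTACT ATTRACTION AND CLOSE PACKING OF FERMIONIC BUBBLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the energy of any number of hard spherical bubbles of radius $R$ in an ideal Fermi gas, to leading order in $k_FR\gg1$ and down to contact. It is a sum of explicit pair terms. The many--body remainder per bubble is proved to be of lower order, uniformly in the number of bubbles, their positions and the temperature. Each contact gains $\pi\varepsilon_Fk_FR/36$ per spin state. As a result, a bubble in a spherical container sticks to the wall for every large fermion number, magic or not. Several bubbles maximize their number of contacts, and many bubbles form close--packed layers.
\end{abstract}

\PACS{21.10.Dr, 21.65.+f, 03.65.Sq, 71.10.Ca}

\bigskip

A spherical region from which the particles of a Fermi system are excluded is called a fermionic bubble \cite{mb}. Hollow nuclei \cite{yu}, charged metal clusters \cite{pd} and voids in the neutron star crust \cite{bm} are the usual examples. Their common model, which we adopt, consists of rigid, neutral, impenetrable spheres in an ideal Fermi gas. Moving such spheres changes neither their volume nor their area, so their arrangement is decided by quantum effects.

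For one bubble in a spherical system of $N$ fermions these effects are usually identified with the shell correction, of order $\varepsilon_FN^{1/6}$ \cite{sm}. Numerical studies found a shallow energy surface, whose minimum lies at the center for some $N$ and off center for others \cite{yu}. It is known rigorously that contact with the wall is favored by the lowest level \cite{hkk} and by the heat trace \cite{eh}. The proofs use positivity properties which a sharp Fermi surface lacks.

For two bubbles of radius $R$ separated by a gap $d\gg R$, Magierski and Bulgac \cite{mb,bm} give the periodic orbit result
\begin{equation}\label{tail}
E_{shell}\approx\frac{\hbar^2k_F}{8\pi m}\frac{R^2}{d^3}\cos(2k_Fd).
\end{equation}
They also state that many--body terms are small. This rests on the work of Bulgac and Wirzba \cite{bw}, who evaluated an exact scattering determinant for up to four spheres and estimated the weights of short orbits. Nishida \cite{nishida} found similar behavior for three and four point impurities. A determinant formula of this kind has since been proved for separated obstacles \cite{hsw}. To our knowledge, however, no bound on the many--body terms at contact is available, and the ground state of many bubbles has not been found. The oscillations in (\ref{tail}) have suggested that it is disordered \cite{mb,wbm}.

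We settle these questions for large bubbles. Consider an arrangement $X$ of $M\ge1$ non--overlapping bubbles, with contacts allowed. They may lie in infinite matter, or in a hard spherical container of radius $R_0$ with $R_0/R>1$ fixed. We call the bubbles and the wall obstacles. Let $d_{ij}$ be the gap between two of them, and put $R_{ij}=R/2$ for two bubbles and $R_{ij}=RR_0/(R_0-R)$ for a bubble and the wall.

All energies refer to one spin state. Let $\Omega_S$ be the grand potential of a set $S$ of obstacles at chemical potential $\varepsilon_F=\hbar^2k_F^2/2m$. In infinite matter it is measured from that of the free gas, so that $\Omega_S=\int_0^{\varepsilon_F}\xi_S\,d\varepsilon$, where $\xi_S\ge0$ is Krein's spectral shift function \cite{bw,yafaev}. The interaction energy is $E_{shell}=\Omega_X-\sum_j\Omega_j$, with $j$ running over all obstacles. Our main result is the following.

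{\it There is a function $\epsilon(k_FR)$, independent of $M$ and $X$ and tending to zero as $k_FR\to\infty$, such that
\begin{equation}\label{main}
\Bigl|E_{shell}(X)-\sum_{i<j,\ d_{ij}\le R}V_{ij}(d_{ij})\Bigr|
\le M\,\varepsilon_Fk_FR\;\epsilon(k_FR),
\end{equation}
where}
\begin{equation}\label{pair}
V_{ij}(d)=-\frac{\pi}{18}\,\varepsilon_Fk_FR_{ij}\,\Phi(k_Fd),\qquad
\Phi(u)=\frac{9}{\pi^2u}\sum_{l=1}^\infty\frac{j_1(2lu)}{l^3}.
\end{equation}

Here $j_1$ is the spherical Bessel function. From $3j_1(t)/t=\frac34\int_{-1}^1(1-\lambda^2)\cos\lambda t\,d\lambda$ one sees that $\Phi$ is continuous, $\Phi(0)=1$, $\Phi(u)<1$ for $u>0$, and $\Phi(u)=O(u^{-2})$. For $0\le u\le\pi$ the series sums to $1-9u/(4\pi)+6u^2/(5\pi^2)$. The well at contact is deeper than (\ref{tail}), taken at $d\sim R$, by a factor of order $(k_FR)^2$.

The shape of $V_{ij}$ is not new. It is what Derjaguin's approximation \cite{derjaguin} gives, and it is the $d\ll R$ form of the orbit sum in Ref.~\cite{bm}. The closed formula of Ref.~\cite{bw} is its $l=1$ term, which supplies the fraction $6/\pi^2$ at contact. What is new is the bound (\ref{main}) and the ground states that follow from it. The difficulty is that the general error of semiclassical estimates for the energy is of the same order as $V_{ij}$ itself, and the usual expansions do not apply at a point of contact.

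\bigskip

We now prove (\ref{main}). Set $\hbar^2/2m=R=1$ and $k=k_F$. Constants $C$ and $c$ depend at most on $R_0$. Let $H_S$ be the Dirichlet operator $-\Delta$ outside $S$, let $P_S=H_S^{1/2}$, and let $e_S(x;\cdot)$ be the spectral measure of $P_S$ on the diagonal at $x$. For an even Schwartz function $f$ put $K_S[f](x)=\int f\,de_S$, taken to be zero inside the obstacles of $S$, and
\begin{equation}\label{I}
I[f]=\int d^3x\Bigl\{K_X-K_\emptyset-\sum_j(K_j-K_\emptyset)\Bigr\}.
\end{equation}
We write $\hat f(t)=\int f(\lambda)e^{i\lambda t}d\lambda$ and use three standard facts.

(a) If $\hat f$ is supported in $[-\tau,\tau]$, then $f(P)\delta_x$ depends only on the part of the domain within distance $\tau$ of $x$. This is the finite propagation speed of the wave equation \cite{cgt}. In free space the kernel of $f(P)$ at distance $\rho$ is $-\hat f'(\rho)/(4\pi^2\rho)$.

(b) In any domain of dimension $\mathsf d$, comparison with the free heat kernel gives $e(x;[0,\lambda])\le C\lambda^{\mathsf d}$.

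(c) In a fixed smooth bounded three--dimensional domain, $e(x;[\lambda-1,\lambda+1])\le C\lambda^2$ for $\lambda\ge1$, uniformly up to the boundary \cite{sogge}.

The grand potential corresponds to $F(\lambda)=-(k^2-\lambda^2)_+$, for which $\hat F(t)=-4k^2j_1(kt)/t$. As in Ref.~\cite{sogge}, we split it according to the propagation time. Let $\theta$ be a smooth even cutoff, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Define $\hat F_\tau(t)=\theta(t/\tau)\hat F(t)$ and $f_\tau=F_\tau-F_{\tau/2}$. As $\tau\to\infty$, the derivative of $F_\tau$ with respect to $\lambda^2$ converges boundedly to the Fermi step, with uniformly fast decay at infinity. Krein's formula therefore gives, for any $A\ge1$,
\begin{equation}\label{split}
E_{shell}=I[F_{A/k}]+\sum_{\tau=2A/k,\,4A/k,\,\dots}I[f_\tau].
\end{equation}
Since $\hat f_\tau$ is supported in $\tau/4\le|t|\le\tau$, we have $K_\emptyset[f_\tau]=0$.

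Let $q$ be the even entire function with $\hat q=2\hat f_\tau'/t$, so that $q'=2\lambda f_\tau$. Put
\[
\zeta=\lambda+i/\tau,\qquad \eta=|\zeta|/\tau,\qquad \Lambda=1+\tau\bigl||\lambda|-k\bigr|.
\]
The point $\zeta^2$ is at distance at least $\eta$ from $[0,\infty)$. For $k\tau\ge1$ we have $|\zeta|\le2k\Lambda$, and integration by parts in $t$ gives
\begin{equation}\label{size}
|f_\tau(\lambda)|\le C(k/\tau)\Lambda^{-5},\qquad |q(\zeta)|\le C(k/\tau)^2\Lambda^{-5}.
\end{equation}
By Cauchy's formula in the variable $\zeta^2$,
\begin{equation}\label{cauchy}
f_\tau(P)=\frac i\pi\int_{-\infty}^\infty q(\zeta)\,(H-\zeta^2)^{-2}\,\zeta\,d\lambda .
\end{equation}

We first need a bound on the local level density. Let $s(x)$ be the distance from $x$ to the nearest obstacle. Let $\sigma(x)$ be the distance to the second nearest, or $1$ if that is smaller. Then
\begin{equation}\label{window}
e_S(x;[\lambda-w,\lambda+w])\le C(\lambda+w)^2(w+1/\sigma).
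\end{equation}
Indeed, put $w'=w+1/\sigma$. If $w'\ge\lambda$, use (b). Otherwise majorize the projector by $\varphi((P-\lambda)/w')+\varphi((P+\lambda)/w')$. Here $\varphi\ge0$ is an even Schwartz function, $\varphi\ge1$ on $[-1,1]$, and $\hat\varphi$ is supported in $[-1,1]$. The ball of radius $1/w'$ about $x$ meets at most one obstacle. By (a) we may replace the domain by a fixed spherical shell or ball, and (c) gives $C\lambda^2w'$.

The same majorant, evaluated with the free kernel, shows that in a planar domain
\begin{equation}\label{planar}
e(x;[\lambda-w,\lambda+w])\le Cw(\lambda+w)\qquad\hbox{if } w\ge1/s .
\end{equation}
From (\ref{size}) and (\ref{window}) we obtain
\begin{equation}\label{crude}
|K_S[f_\tau](x)|\le C\,\frac{k^3}{\tau}\Bigl(\frac1\tau+\frac1\sigma\Bigr).
\end{equation}

Next take $\delta$ so small that no point lies within $\delta$ of three obstacles, and that a bubble within $2\delta$ of the wall is well away from the center. For a pair with $d\le2\delta$ use cylindrical coordinates $(r,z)$ about the line of centers. The width of the gap is $h(r)=d+r^2/(2R_{ij})+O(r^4)$. Let $Z_{ij}(\tau)$ be the set of points within $\tau\le\delta$ of both obstacles. It is empty if $d>2\tau$, and otherwise lies in $r^2\le C\tau$, $|z|\le C\tau$.

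In the gap $\sigma\ge ch(r)\ge cr^2$. Hence, integrating over the region open to the fermions,
\begin{equation}\label{sigma}
\int_{\rm gap}\frac{dz}{\sigma}\le C,\qquad \int_Q\sigma^{-3/2}d^3x\le C
\end{equation}
for every unit ball $Q$. Moreover, if $\hat f$ is supported in $[-\tau,\tau]$ with $\tau\le\delta$, then (a) makes $I[f]$ exactly additive:
\begin{equation}\label{add}
I[f]=\sum_{i<j}\int_{Z_{ij}(\tau)}(K_{ij}-K_i-K_j+K_\emptyset)\,d^3x .
\end{equation}
At most $CM$ pairs contribute.

Inserted in (\ref{add}), the bound (\ref{crude}) allows each dyadic scale to contribute as much as $V_{ij}$. We improve it by using the axial symmetry of a pair. {\it If $S$ is symmetric about an axis and $x$ is at distance $r_0\ge2\tau$ from it, then for $k\tau\ge1$}
\begin{equation}\label{axial}
|K_S[f_\tau](x)|\le C\Bigl(\frac k\tau\Bigr)^{5/2}\Bigl(1+\frac{\tau}{s+1/k}\Bigr).
\end{equation}

By (a) we may keep only the part $r_0/2<r<2r_0$ of the domain and let the azimuth run over the whole real line. Let $D$ be the meridian section, and let $x'\in D$ correspond to $x$. Its distance from $\partial D$ is at least $s'=\min(s,\tau)$. Fourier transformation in the azimuth gives
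\begin{equation}\label{nu}
(H-\zeta^2)^{-2}(x,x)=\frac1{\pi r_0}\int_0^\infty({\cal H}_\nu-\zeta^2)^{-2}(x',x')\,d\nu,
\end{equation}
where ${\cal H}_\nu=-\Delta_D+(\nu^2-\frac14)/r^2$. By complex conjugation it is enough to treat $\lambda\ge0$. Put $\kappa=1+\tau/(s'+1/|\zeta|)$.

For $t\ge\eta$, the spectral measure of $-\Delta_D$ at $x'$ assigns mass at most $C\kappa t$ to the interval of half--width $t$ about ${\rm Re}\,\zeta^2$. For $t\ge|\zeta|^2/4$ this follows from (b). For smaller $t$ we have ${\rm Re}\,\zeta^2\ge\frac78|\zeta|^2$. The mass is then at most $C|\zeta|^2$ by (b), and at most $C(t+|\zeta|/s')$ by (\ref{planar}) when $s'\ge1/|\zeta|$. Since $|\zeta|\le\tau t$, the assertion follows. Summing over dyadic $t$ yields
\begin{equation}\label{ref}
\bigl\|(-\Delta_D-{\rm Re}\,\zeta^2-i\gamma)^{-1}\delta_{x'}\bigr\|^2\le C\kappa/\gamma,\qquad\gamma\ge\eta .
\end{equation}

Now make the angular momentum complex, $\nu=r_0\sqrt w\,e^{-i\alpha}$ with $0\le\alpha\le\pi/4$. The numerical range of $-\Delta_D+\nu^2/r^2$ lies in the closed fourth quadrant, at distance at least $\eta$ from $\zeta^2$, while $1/(4r^2)\le\eta/4$. The integrand of (\ref{nu}) is therefore analytic in this sector. If $\alpha=\pi/4$, or if $w$ is large, the distance is also at least $cw$, so that
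\[
\|({\cal H}_\nu-\zeta^2)^{-1}\|\le C/(\eta+w).
\]
The operator ${\cal H}_\nu-\zeta^2$ differs from the one inverted in (\ref{ref}), with $\gamma=\eta+w$, by a potential bounded by $C\gamma$. In these cases the resolvent identity bounds the integrand by
\[
\|({\cal H}_\nu-\zeta^2)^{-1}\delta_{x'}\|^2\le C\kappa/(\eta+w).
\]
We may thus turn the contour to $\alpha=\pi/4$, and find that (\ref{nu}) is at most $C\kappa\eta^{-1/2}$ in modulus. With (\ref{size}) and (\ref{cauchy}) this proves (\ref{axial}).

At times of order $R$ we shall use the classical motion instead. Call a ray regular if it has finitely many reflections in any finite time, all transversal and away from the contact points. For a fixed finite set of obstacles almost every ray is regular, by the invariance of the Liouville measure \cite{cfs}. We claim that {\it almost no ray returns to its initial point}. The proof examines grazing rays, in the spirit of the nonperiodicity arguments of Vassiliev \cite{sv}.

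Reflection in a sphere is an analytic symplectic map on the oriented lines that cut it. It rotates a line about its angular momentum, and so is the Hamiltonian flow of the impact parameter $b$. The flow time is $2\arccos b$ for a bubble and $2\arccos(b/R_0)$ for the wall, with one sign for all bubbles and the other for the wall. Fix a finite sequence of spheres, and let $\Psi$ be the product of the corresponding maps, with shadowing ignored.

Suppose that the returning rays with this itinerary have positive measure. By analyticity there is a component $\cal D$ of the domain of $\Psi$ on which every point of the line $\ell$ lies on $\Psi(\ell)$. Reversing the orientation changes the sign of the symplectic form, so $\Psi$ is the identity on $\cal D$. This is false if only the wall is hit, so a bubble occurs in the sequence.

The set $\cal D$ is relatively compact in the four--dimensional manifold of lines, and at each of its boundary points some reflection is grazing. If a wall reflection grazes, then $\ell$ must be tangent at a point where a bubble touches the wall. Such lines form finitely many circles, which cannot be the whole boundary. Among the other boundary points choose one with the fewest grazing reflections. The same reflections then graze at all nearby boundary points.

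Let $\Psi'$ be $\Psi$ with these reflections omitted. Let $p_1,p_2,\dots$ be the corresponding functions $1-b$, pulled back to the initial line by the non--grazing reflections. They are smooth and have nonzero differentials. Locally ${\cal D}=\{p_1>0\}$. On $p_1=0$ all the $p_i$ vanish and $\Psi'=\Psi={\rm id}$, so $p_i=c_ip_1$ with smooth nonvanishing $c_i$.

The $i$-th grazing reflection preserves $p_i$, and hence the sign of $p_1$. It is defined only for $p_i>0$, so $c_i>0$. It moves the line along the Hamiltonian field of $p_i$ for a time $2\sqrt{2p_i}+O(p_i^{3/2})$. If $Y\ne0$ is the field of $p_1$, then in local coordinates
\[
\Psi(\ell)-\ell=\pm2\sqrt{2p_1}\,\Bigl(\sum_ic_i^{3/2}\Bigr)Y+O(p_1).
\]
This is nonzero for small $p_1>0$, a contradiction. There are countably many itineraries, so the claim follows.

\bigskip

We can now estimate (\ref{split}). Fix $A$, $\delta$ and $L\ge1$, let $k\to\infty$, and consider four ranges of time.

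(i) {\it Times up to $A/k$.} Write $F_{A/k}(k\lambda)=k^2g(\lambda)$, where $\hat g(t)=-4\theta(t/A)j_1(t)/t$, and apply (\ref{add}). To prove a limit uniform in $d$, it suffices to treat sequences with $kd\to u<\infty$. Use the coordinates $y=\sqrt k\,x_\perp$ and $z'=kz$. They range over a bounded set, and $d^3x=k^{-2}d^2y\,dz'$.

Magnified by $k$ about a point with given $(y,z')$, the two obstacles converge to half--spaces a distance $h=u+y^2/(2R_{ij})$ apart. The diagonal heat kernels then converge, by their representation as survival probabilities of a Brownian bridge. The spectral measures converge with their Laplace transforms, and by (b) so do the kernels $k^{-5}K_S$, boundedly.

For two half--spaces the method of images gives
\[
\int dz'\,(K_{ij}-K_i-K_j+K_\emptyset)[g]=-2h\sum_{l\ge1}\frac{\hat g'(2lh)}{4\pi^2\,(2lh)} .
\]
Since $d^2y=2\pi R_{ij}\,dh$, the pair term divided by $k^3$ tends to
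\begin{equation}\label{slab}
\frac{R_{ij}}{4\pi}\sum_{l\ge1}\frac{\hat g(2lu)}{l^2}
=-\frac{\pi}{18}R_{ij}\Phi(u)+O(A^{-2}).
\end{equation}
Pairs with $2A/k<d\le1$ are absent from (\ref{add}), and have $\Phi(kd)=O(A^{-2})$. Thus $I[F_{A/k}]$ equals the sum in (\ref{main}) up to $Mk^3[O(A^{-2})+o(1)]$.

(ii) {\it Times $A/k<\tau\le\delta$.} Again (\ref{add}) applies, and each of $K_{ij}$, $K_i$, $K_j$ belongs to an axially symmetric domain. Where $r\ge2\tau$ we use (\ref{axial}). The $z$ integral of its last factor is at most $C\tau\ln(2+k\tau)$, and the transverse area is at most $C\tau$. Where $r<2\tau$ we use (\ref{crude}) and (\ref{sigma}). Together they give
\[
|I[f_\tau]|\le CMk^3\bigl[(k\tau)^{-1/2}\ln(2+k\tau)+\tau\bigr].
\]
The sum over this range is at most $CMk^3(A^{-1/3}+\delta)$.

(iii) {\it Times $\delta<\tau\le L$.} The number of such scales is bounded, and $K_S[f_\tau]$ vanishes farther than $L$ from the obstacles. It therefore suffices to show that $k^{-3}\int_Q|K_S[f_\tau]|\,d^3x\to0$, uniformly in $S$, $\tau$ and the unit ball $Q$. By compactness we may assume that $Q$ is fixed, that $\tau$ converges, and that the boundedly many obstacles within $L$ of $Q$ converge.

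By (\ref{crude}) and (\ref{sigma}) the integrand is bounded in $L^{3/2}(Q)$, so convergence almost everywhere is enough. Take $x$ outside the limiting obstacles, such that almost every ray from $x$ is regular and never returns. We show that, against continuous functions of compact support,
\begin{equation}\label{flat}
\mu_k(d\lambda):=k^{-2}e_S(x;k+d\lambda)\longrightarrow\frac{d\lambda}{2\pi^2}.
\end{equation}
This suffices, since (\ref{window}) controls the tails and $f_\tau(k+\lambda)/k$ converges to a Schwartz function with zero integral. The argument for (\ref{flat}) is the familiar one from the theory of Weyl remainders \cite{dg,sv}, here with moving obstacles.

Choose $a<s(x)/4$ and a smooth $\hat\psi\ge0$, not identically zero, supported in $(a,2a)$. For small $a$ the function $\psi$ has no zeros on a prescribed compact interval. Put $v=k^{-1}[\psi(P-k)+\psi(-P-k)]\delta_x$. By (a), $v$ is the outgoing wave
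\[
v=-\frac1{4\pi^2k\rho}\frac{d}{d\rho}\bigl(e^{ik\rho}\hat\psi(\rho)\bigr),
\]
where $\rho$ is the distance from $x$. Up to $o(1)$, the Fourier transform of the measure $|\psi|^2\mu_k$ is $\langle v,e^{-it(P-k)}v\rangle$. For $0\le t\le2a$ it has its free value up to $o(1)$, again by (a).

For $t>2a$ we use the law of geometrical optics. Suppose that a wave has its semiclassical wave front set in a compact set of interior phase points whose rays are regular up to time $t$. Then $e^{-itP}$ transports the interior wave front set by the billiard flow \cite{ralston}. This law is stable under small displacements of the spheres. The Gaussian beams that establish it depend smoothly on the spheres near the reflection points and on no other part of the boundary, and the energy inequality that bounds their error holds in any domain.

With a smooth cutoff in the direction from $x$, write $v=v'+v''$. We may make $\|v''\|$ as small as we wish, while $v'$ involves only a compact set of directions whose rays are regular and do not return up to time $t+3a$. The wave front set of $v$ consists of phase points pointing straight away from $x$, at distances between $a$ and $2a$. That of $e^{-itP}v'$ is disjoint from it, since otherwise one of these rays would have returned to $x$. Hence $\langle v,e^{-it(P-k)}v\rangle\to0$, as it does in free space.

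Negative $t$ follow by conjugation. L\'evy's continuity theorem now gives the limit of $|\psi|^2\mu_k$, and hence (\ref{flat}). This range contributes $o(Mk^3)$.

(iv) {\it Times $\tau>L$.} If $S$ contains the wall, (\ref{crude}) and (\ref{sigma}) give $\int|K_S[f_\tau]|\,d^3x\le Ck^3/\tau$. Now let $S$ consist of $M$ bubbles. Take a smooth $0\le J\le1$ with uniformly bounded derivatives, equal to $0$ within distance $1$ of the bubbles and to $1$ beyond distance $2$. Let $\Theta$ be the indicator function of the points within distance $3$. As before, $\int(1-J^2)|K_S[f_\tau]|\,d^3x\le CMk^3/\tau$.

What remains is the trace of $J[f_\tau(P_S)J-Jf_\tau(P_\emptyset)]$. Put $G=(H_S-\zeta^2)^{-1}$, $G_0=(H_\emptyset-\zeta^2)^{-1}$ and $W=[\Delta,J]$. Differentiating $GJ-JG_0=GWG_0$ with respect to $\zeta^2$ gives
\begin{equation}\label{res}
G^2J-JG_0^2=G^2WG_0+GWG_0^2 .
\end{equation}
For the Hilbert--Schmidt norms, the free kernel gives $\|\Theta G_0\|_2^2\le CM\tau$. Applying (\ref{window}) and (\ref{sigma}) on unit intervals gives
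\[
\|\Theta G\|_2^2\le CM\sum_{j\ge0}\ \sup_{j\le\lambda'\le j+1}\frac{(1+\lambda')^2}{|\lambda'^2-\zeta^2|^2}
\le CM\tau^2\Bigl(1+\frac1{|\zeta|}\Bigr)^2 .
\]

Integration by parts against a cutoff shows that
\[
\|Wu\|^2\le C\|\Theta u\|\bigl(\|\Theta u\|+\|\Theta\Delta u\|\bigr),
\]
and likewise for $W^*$. Since $H_SG^2=G+\zeta^2G^2$ and $\|G\|\le1/\eta$, it follows that
\[
\|G^2W\|_2\le C\tau\Bigl(1+\frac1{|\zeta|}\Bigr)\|\Theta G\|_2 ,
\]
with the same bound for $WG_0^2$ in terms of $\Theta G_0$. As $W=\Theta W\Theta$, the trace norm of (\ref{res}) is at most $CM\tau^{5/2}(1+1/|\zeta|)^2$.

For $k,\tau\ge1$ we have $1/|\zeta|\le C\Lambda$. Equations (\ref{size}) and (\ref{cauchy}) therefore bound the trace by $CMk^3\tau^{-1/2}$. The same estimate applies to each single bubble in (\ref{I}). This range contributes at most $CMk^3L^{-1/2}$.

Collecting the four ranges, we obtain
\[
\limsup_{k\to\infty}\ \sup_{M,X}\frac{|E_{shell}-\sum V_{ij}|}{Mk^3}\le C\bigl(A^{-1/3}+\delta+L^{-1/2}\bigr).
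\]
Letting $A,L\to\infty$ and $\delta\to0$ completes the proof of (\ref{main}).

\bigskip

Let us return to one bubble in a container with a given number $N$ of fermions. The energy is $E_N(X)=\max_\mu[\Omega_X(\mu)+\mu N]$, and the maximum is attained at the $N$-th level $\mu_X$. For any two positions $X$ and $X'$,
\[
(\Omega_X-\Omega_{X'})(\mu_{X'})\le E_N(X)-E_N(X')\le(\Omega_X-\Omega_{X'})(\mu_X).
\]
Define $k_F$ by $N=k_F^3{\cal V}/6\pi^2$, where $\cal V$ is the available volume. Weyl's law gives $\mu_X/\varepsilon_F\to1$. This holds uniformly in $X$, as one sees by bracketing on small cubes. The function $\Phi(u)$ is uniformly continuous in $\ln u$, so (\ref{main}) yields
\begin{equation}\label{one}
E_N(d)-E_N({\rm center})=-\frac\pi{18}\,\varepsilon_Fk_F\frac{RR_0}{R_0-R}\,\Phi(k_Fd)+o(\varepsilon_FN^{1/3}),
\end{equation}
uniformly in the gap $d$ between the bubble and the wall.

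{\it The optimal position therefore satisfies $k_Fd\to0$ as $N\to\infty$, through magic and non--magic numbers alike.} The gain is of order $\varepsilon_FN^{1/3}$. This is the order of the curvature term of the liquid drop energy, which is thus not independent of the position once the bubble reaches the wall. For large $N$, a central minimum produced by shell closure can only be local.

In infinite matter put $\varepsilon_c=\pi\varepsilon_Fk_FR/36$, and let $c_M$ be the largest number of contacts in a packing of $M$ equal balls. By compactness there is a $\gamma>0$ such that no packing has more than $c_M$ gaps below $\gamma R$. Larger gaps have $\Phi\to0$, and $\Phi\le1$ with equality only at contact. Hence, at fixed $M$,
\begin{equation}\label{sticky}
\inf_XE_{shell}=-[c_M+o(1)]\,\varepsilon_c .
\end{equation}
{\it Every arrangement within $o(\varepsilon_c)$ of the infimum has $c_M$ gaps with $k_Fd\to0$.} Large bubbles thus behave as sticky spheres. Three of them form a triangle and four a tetrahedron.

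Now let $M$ and $k_FR$ both tend to infinity, in any manner. A ball touches at most twelve others \cite{svw}. By compactness it also has at most twelve neighbors with gaps below $\gamma R$, for some absolute $\gamma>0$. A large piece of the face--centered cubic packing has $6M-O(M^{2/3})$ contacts. Because (\ref{main}) is uniform in $M$, we conclude that
\begin{equation}\label{bulk}
\inf_XE_{shell}=-[6+o(1)]\,M\varepsilon_c .
\end{equation}
In any arrangement with this energy, all but $o(M)$ bubbles have twelve neighbors with $k_Fd=o(1)$.

Hales \cite{hales} proved that a packing of equal balls in which every ball touches twelve others consists of close--packed hexagonal layers. Only $o(M)$ bubbles lie within a fixed multiple of $R$ of an exceptional one. Any local limit taken about the others is therefore a packing of this kind. {\it Around all but $o(M)$ of its bubbles, and out to any fixed multiple of $R$, the ground state approaches a stacking of close--packed hexagonal layers.} In this model the ground state is a locally crystalline foam, and on these scales it can be disordered only in its stacking sequence.

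At temperature $T$ the function $F$ is replaced by $-T\ln[1+e^{(\mu-\lambda^2)/T}]$. This is the average of the zero temperature functions over $\mu'=k'^2$, with weight $[4T\cosh^2((\mu'-\mu)/2T)]^{-1}$. The same average of $k'^3$ is $6\pi^2n$, where $n$ is the density of the free gas. For $k'$ above a large constant we apply (\ref{main}). Below it both $E_{shell}$ and the pair sum are $O(M)$, because each $\Omega_S$ is monotone in $\mu'$.

It follows that {\it the bound (\ref{main}) holds for the free energy uniformly in $T$}, with $k_F^3=6\pi^2n$ and with $V_{ij}(d)=(R_{ij}/4\pi)\sum_l\hat F(2ld)/l^2$ in our units. Since $F\le0$, the minimum is still at contact. Since $\hat F(0)=-8\pi^2n$, its depth is
\begin{equation}\label{temp}
V_{ij}(0)=-\frac{\pi^3}{6}\frac{\hbar^2}{m}\,n\,R_{ij}.
\end{equation}
Heating suppresses the tail (\ref{tail}) exponentially \cite{mb}, but at a given density it leaves the contact energy unchanged.

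Several questions remain open. Step (iii) gives no rate for $\epsilon(k_FR)$. The error in (\ref{main}) is larger than the tail (\ref{tail}), so the result neither tests that formula nor selects a stacking sequence. Pairing, diffuse surfaces and the merging of bubbles lie outside the model. So does the Coulomb repulsion, which holds the voids of a neutron star crust apart and leaves room there for the disorder proposed in Ref.~\cite{bm}.

\end{document}
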